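\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\STr}{STr}

\begin{document}

\begin{center}
{\Large\sc Multiple M2-Branes, pp-Waves and Null Supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.6cm}

We construct an action, including all fermionic terms, for any number of
M2-branes extended along a gravitational plane wave, and more generally along
a pp-wave with polynomial profile. The wave couples to the BLG and ABJM
theories through a null component of a spin-two operator, and not through the
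mass terms proposed by Blau and O'Loughlin. To all orders in the wave, the
action has eight (BLG) or six (ABJM) linearly realised supersymmetries, with
undeformed transformation rules. We classify the couplings of this type and
find that supersymmetry enforces both the vacuum Einstein equation and a
symmetrised trace. For plane waves this determines the deformed ABJM action
uniquely. We check the result against the reduction to D2-branes and the known
supergravity solutions, and extend the construction to maximally
supersymmetric Yang-Mills theories.

\section{Introduction}

The BLG \cite{bl,gu} and ABJM \cite{abjm} theories describe M2-branes in flat
space and its orbifolds, and a good deal is known about their deformations.
Background fluxes give rise to mass terms \cite{mass,lr} and to twists by the
R-symmetry \cite{lors}. Half of the supersymmetry survives when the mass
depends on a spatial or a null coordinate \cite{kk}, and gravity duals for the
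null case have recently been found \cite{hsk}.

Less is known about the coupling to a purely gravitational wave,
\be
\label{pp}
ds^2 = 2dz^+dz^- + H\,(dz^+)^2 + dy^2 + \delta_{IJ}dz^Idz^J\;,
\qquad I,J=1,\ldots,8\;,
\ee
with $H$ independent of $z^-$ and the membranes extended along $(z^\pm,y)$.
For plane waves, $H=A_{IJ}(z^+)z^Iz^J$, Blau and O'Loughlin \cite{bo} proposed
the BLG action with time-dependent scalar masses $A_{IJ}$, and showed that it
is equivalent to a Rosen coordinate action with time-dependent couplings. They
did not expect any linearly realised supersymmetry. They also left aside
non-quadratic profiles, for lack of a rule for the trace of more than two
fields. For D-branes, symmetrised trace couplings to a background metric are
known to linear order in the background \cite{tvr}. The supergravity solutions
for membranes in \eqref{pp} are known as well \cite{dg}, but to our knowledge
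the corresponding field theory Lagrangian has not been given.

We will see in section 2 that the wave generates no mass terms on such a
membrane. The action that replaces the proposal of \cite{bo} is
\be
\label{action}
S = S_0 + \tfrac12\int d^3\sigma\;\STr\cO_H\;,
\ee
where $S_0$ is the complete BLG or ABJM action and
\be
\label{OH}
\cO_H = H\,(\dot X^I\dot X^I-\psi\dot\psi)
+\tfrac12\,\del_IH\,\dot X^J\,\Sigma^{IJ}
+\tfrac1{48}\,\del_I\del_JH\,\Sigma^{IK}\Sigma^{JK}\;,\qquad
\Sigma^{IJ}=\psi\gamma^{IJ}\psi\;.
\ee
Here a dot is the null covariant derivative $D_-$, $\psi$ is one light-cone
component of the fermions, and $\STr$ is a symmetrised trace defined in
section 2.2. The profile $H(\sigma^+,y,X)$ is a polynomial in $X$ whose
coefficients are arbitrary smooth functions of $\sigma^+$ and $y$. For ABJM it
is invariant under the $U(1)$ that contains the orbifold group $\mathbb{Z}_k$.
For $k\geq3$ this covers all plane wave profiles on
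$\mathbb{C}^4/\mathbb{Z}_k$. With $H=A^j{}_i(\sigma^+)Z^i\bar Z_j$, the bosonic
term added to the ABJM Lagrangian is
\be
\label{pw}
\tfrac12A^j{}_i(\sigma^+)\,\tr\left(Z^iZ^\dagger_j\,D_-Z^lD_-Z^\dagger_l
+Z^\dagger_jZ^i\,D_-Z^\dagger_lD_-Z^l\right)\;.
\ee

To state our results, call a supersymmetry \emph{null} if its parameter
satisfies $\Gamma^+\eps=0$. There are eight of these in the BLG theory and six
in the ABJM theory. By a \emph{null deformation} we mean a gauge invariant
polynomial in $X$, $\psi$ and their $D_-$-derivatives, with coefficients
depending on $(\sigma^+,y)$, that has the same boost weight as $\dot X^2$.
Write $\Delta=\del_I\del_I$, so that $\Delta H=0$ is the vacuum Einstein
equation for \eqref{pp} in the low energy limit. We prove the following.

\begin{itemize}
\item[(A)] If $\Delta H=0$, then \eqref{action} is exactly invariant under all
null supersymmetries of $S_0$, with unchanged transformation rules. The same
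holds if $\STr$ is replaced by any invariant symmetric tensor.

\item[(B)] Up to total derivatives, every null deformation invariant under the
null supersymmetries is a sum of the terms in (A). In particular, consider the
$U(N)\times U(N)$ ABJM theory. An invariant null deformation whose bosonic part
reduces on diagonal matrices to $N$ copies of the single membrane coupling
exists if and only if $\Delta H=0$. It is then unique, and given by
\eqref{action}.

\item[(C)] For ABJM in a plane wave, the restriction to null deformations and
to unchanged transformation rules is not an extra assumption. It follows from
locality, dimensional analysis, boost covariance and the single membrane
action.
\end{itemize}

We first carry out two checks (section 3), the reduction to D2-branes and a
comparison with \cite{dg}. We then prove (A) and its Yang-Mills analogue
(section 4), and finally (B) and (C) (section 5).

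Three ingredients are taken from earlier work. The linear realisation of
kinematical supersymmetries is familiar from light-cone superspace, see
\cite{lc} for the BLG theory. For a single abelian multiplet, \eqref{OH} is the
$\mathcal N=8$ mechanics with harmonic conformal factor of \cite{gps,fis}.
Symmetrised traces for branes go back to \cite{tseytlin}. What is new here is
that these combine into an exact, gauge invariant and supersymmetric
deformation of the interacting theories, and that this deformation is unique.

\section{pp-Wave Membrane and 3-Algebra Actions}

\subsection{A Single Membrane}

Consider the Nambu-Goto action with tension $\ell^{-3}$ in the static gauge
$\sigma^\alpha=(z^+,z^-,y)$. Set $z^I=\ell^{3/2}X^I$, and take the low energy
limit $\ell\to0$ with $H$ fixed as a function of $(\sigma^+,y,X)$. The induced
metric is $\hat\eta_{\alpha\beta}+\ell^3\del_\alpha X^I\del_\beta X^I$, where
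\be
\hat\eta_{\alpha\beta}=\eta_{\alpha\beta}+H\delta^+_\alpha\delta^+_\beta\;,
\qquad \det\hat\eta=-1\;,\qquad
\hat\eta^{\alpha\beta}=\eta^{\alpha\beta}-H\delta_-^\alpha\delta_-^\beta\;.
\ee
Dropping a constant, the Lagrangian is therefore
\be
\label{single}
\cL=-\tfrac12\del_\alpha X^I\del^\alpha X^I
+\tfrac12H(\sigma^+,y,X)\,\del_-X^I\del_-X^I+O(\ell^3)\;.
\ee
No expansion in $H$ has been made. The Einstein equation
$\Delta H+\ell^3\del_y^2H=0$ becomes $\Delta H=0$. For constant $A_{IJ}$ the
factor $\ell^{-3}$ in the space-time profile can be removed by a boost, so the
limit describes excitations of large null momentum in a fixed plane wave.

Since $\det\hat\eta$ does not depend on $H$, there is no potential in
\eqref{single}. For a plane wave the action for small fluctuations about
$X=0$ is massless, and the curvature first appears at quartic order.

This can be reconciled with \cite{bo} as follows. The equivalence proved there
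maps couplings $g_{IJ}(t)$ to mass terms when $t$ is a time-like world-volume
coordinate. On the membrane in question, however, $z^+$ is null. Take
$g_{IJ}=g_{IJ}(\sigma^+)$ and substitute $X^I=E^I{}_A(\sigma^+)\tilde X^A$,
with the vielbein of \cite{bo}, for which $b_{AB}=g_{IJ}\del_+E^I{}_AE^J{}_B$
is symmetric. Because $\eta^{++}=0$, the only term produced besides the flat
BLG Lagrangian is
\be
-b_{AB}\Tr(\tilde X^A,D_-\tilde X^B)
=-\tfrac12\del_-\big(b_{AB}\Tr(\tilde X^A,\tilde X^B)\big)\;.
\ee
Thus for null $t$ the Rosen action is the undeformed theory, while for
time-like $t$ it disagrees with \eqref{single}. The application of \cite{bo} to
matrix strings, where $t$ is time-like, is not affected.

\subsection{The Null Multiplet and Symmetrised Traces}

The BLG action of a metric 3-algebra is invariant under \cite{bl}
\be
\label{blg}
\begin{gathered}
\delta X^I=i\bar\eps\,\Gamma^I\Psi\;,\qquad
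\delta\cA_\alpha(\cdot)=i\bar\eps\,\Gamma_\alpha\Gamma_I[X^I,\Psi,\cdot\,]\;,\\
\delta\Psi=D_\alpha X^I\Gamma^\alpha\Gamma^I\eps
-\tfrac16[X^I,X^J,X^K]\Gamma^{IJK}\eps\;.
\end{gathered}
\ee
Let $\Gamma^+\eps=0$. Then also $\bar\eps\,\Gamma^+=0$, and $\Gamma_-=\Gamma^+$
gives $\delta\cA_-=0$. Using $\{\Gamma^+,\Gamma^\alpha\}=2\eta^{+\alpha}$ one
finds
\be
\delta X^I=\tfrac i2\bar\eps\,\Gamma^I\Gamma^-(\Gamma^+\Psi)\;,\qquad
\delta(\Gamma^+\Psi)=2D_-X^I\Gamma^I\eps\;.
\ee
The cubic term has dropped out. Hence $X^I$, $\psi\sim\Gamma^+\Psi$ and $\cA_-$
transform among themselves, linearly and off shell. We call them the
\emph{null multiplet}, and denote the other half of $\Psi$ by $\chi$.

Let $\gamma^I$ be real symmetric $SO(8)$ gamma matrices. From now on
$\eps\in\mathbf 8_s$ is a commuting unit spinor, $\psi\in\mathbf 8_c$, and $Q$
is the odd derivation associated with $\eps$. Constant rescalings of $\psi$ and
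$Q$, which absorb the factors of $i$, give
\be
\label{Q}
QX^I=\eps\gamma^I\psi\;,\qquad Q\psi=\dot X^I\gamma^I\eps\;,\qquad Q\cA_-=0\;.
\ee
This fixes $\psi$ up to a sign. Bilinears in $\psi$ then contain the usual
factor of $i$, so \eqref{OH} is real. The boost weights of $X$, $\psi$ and
$D_-$ are $0$, $\frac12$ and $1$.

The ABJM transformations have the same structure, see eq.~(27) of \cite{bl6}:
\be
\delta Z^i=i\bar\eps^{\,ij}\Psi_j\;,\qquad
\delta\Psi_j=\gamma^\alpha D_\alpha Z^i\eps_{ij}+(ZZ^\dagger Z)\eps\;,\qquad
\delta\cA_\alpha\sim\bar\eps\gamma_\alpha\Psi Z^\dagger+\text{h.c.}
\ee
The cubic term contains no world-volume gamma matrix, so the same argument
applies. With $Z^j=(X^{2j-1}+iX^{2j})/\sqrt2$, the result is again \eqref{Q},
with $\eps$ restricted to the neutral subspace in
$\mathbf 8_s=\mathbf 6_0\oplus\mathbf 1_2\oplus\mathbf 1_{-2}$ of
$SU(4)\times U(1)$. The components of $X$ and $\psi$ of charge $+1$ are
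bifundamental matrices, and those of charge $-1$ are their adjoints.

Now let $t^{a_1\ldots a_n}$ be a gauge invariant symmetric tensor in the colour
indices. For ABJM it has $n/2$ indices for each charge and is symmetric in each
set. For a monomial in the abelian fields $X,\psi$ and their
$\del_-$-derivatives, neutral in the ABJM case, define
\be
\label{pol}
\langle\phi_1\cdots\phi_n\rangle_t=t^{a_1\ldots a_n}\phi_{1a_1}\cdots\phi_{na_n}\;,
\ee
with $\del_-$ replaced by $D_-$ on the right. The symmetry of $t$ makes this
well defined. The tensor is determined by the invariant polynomial
$P(e)=t(e,\ldots,e)$, with $e^\dagger$ inserted in the slots of charge $-1$.

If $H$ has degree $d$, every term of $\cO_H$ contains $n=d+2$ fields. We write
$\STr$ for \eqref{pol}, applied degree by degree, with
\be
\label{P}
P(e)=\tr(ee^\dagger)^{n/2}\quad\text{(ABJM)}\;,\qquad
P(e)\propto\Tr(e,e)^{n/2}\quad\text{(BLG, $n$ even)}\;.
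\ee
For ABJM this is the average of the trace over all orderings in which the
charges alternate, which gives \eqref{pw}. On diagonal matrices it reduces to a
sum of $N$ terms, so that \eqref{action} reproduces $N$ copies of
\eqref{single} on $\mathbb{C}^4/\mathbb{Z}_k$. In particular, fluctuations of a
brane at the position $X$ propagate on the light cones of
$\hat\eta_{\alpha\beta}(X)$, and these differ from brane to brane.

\section{M2 to D2 and the Supergravity Dual}

As in \cite{bo}, we use the Lorentzian 3-algebra of a Lie algebra \cite{lor3},
with a vev $g_{YM}$ along the direction $X^8$. The field $X^8$ then enters only
through the covariant combination $B_\alpha=D_\alpha X^8$ \cite{d2d2}. Take $H$
to be independent of $X^8$, and $\STr$ to be the symmetrised Lie algebra trace.
The terms containing $B$ are
\be
\tr\Big(-B_+B_--\tfrac12B_y^2
+\frac1{g_{YM}}\big(B_+F_{-y}+B_-F_{y+}+B_yF_{+-}\big)\Big)
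+\tfrac12\STr\cO_H\big|_{\dot X^8=B_-}\;.
\ee
The deformation depends on $B_-$ only. Thus $B_+$ remains a Lagrange multiplier
and imposes $B_-=F_{-y}/g_{YM}$, while $B_y=F_{+-}/g_{YM}$. The first trace
becomes $-\tr F_{\alpha\beta}F^{\alpha\beta}/4g_{YM}^2$, and the bosonic part
of the deformation becomes
\be
\label{d2}
\tfrac12\STr\Big[H\Big(\sum_{I=1}^7D_-X^ID_-X^I+\frac1{g^2_{YM}}F_{-y}^2\Big)\Big]\;.
\ee
This is the coupling of the metric perturbation $h_{++}=H$ to the symmetrised
moments of the stress tensor, as found for D-branes in weak backgrounds in
\cite{tvr}. The reduction generates no terms of higher order in
$H$.\footnote{We do not claim that Higgsing the ABJM action gives the same
ordering. The alternating and the fully symmetrised trace differ by
commutators.}

For the second check, let $H=H(X)$ be homogeneous of degree $d$. Then $\cO_H$
has dimension $3+d/2$ and boost weight $2$. Under
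\be
y\to\mu y\;,\qquad\sigma^+\to\mu^s\sigma^+\;,\qquad\sigma^-\to\mu^{2-s}\sigma^-\;,
\ee
which is a dilatation followed by a boost, $\int\STr\cO_H$ scales as
$\mu^{2(s-1)-d/2}$. The action is therefore invariant for
\be
s=1+d/4\;.
\ee
On the gravity side, section 4 of \cite{dg}, following \cite{hy}, gives the
solutions
\be
ds^2=\frac{dr^2}{r^2}+r^4\big(2dz^+dz^-+H(dz^+)^2+dy^2\big)+ds^2(S^7)\;.
\ee
There $H$ must be harmonic on the cone $\mathbb{R}^8$, and the eight Poincar\'e
supersymmetries with $\Gamma^+\eps=0$ are preserved. The dynamical exponent is
$\frac14\big(1+\sqrt{9+d(d+6)}\big)=1+d/4$. The condition on $H$, the
supersymmetry and the exponent thus all agree with those of \eqref{action}.

\section{Null Supersymmetry of pp-Wave Actions}

The deformation contains no derivatives along $\sigma^+$ or $y$, so these
coordinates only play the role of parameters. We first treat a mechanical model
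with ``time'' $\sigma^-$ and no colour indices. The statement for the gauge
theories then follows from the linearity of \eqref{Q}.

\subsection{A Supersymmetric Mechanics Toy Model}

The invariance of this model is known \cite{gps,fis}. We derive it in a form
that keeps track of $\Delta H$, since this will be needed in section 5.

The spinors $\gamma^I\eps$ are an orthonormal basis of $\mathbf 8_c$. In terms
of $\la^I=\eps\gamma^I\psi$ we therefore have $\psi=\la^I\gamma^I\eps$ and
\be
QX^I=\la^I\;,\qquad Q\la^I=\dot X^I\;,\qquad Q^2=\del_-\;.
\ee
Let $\Omega^{IJKL}=\eps\gamma^{IJKL}\eps$ be the Cayley form. The bilinears in
$\eps$ of rank two and six vanish, so
\be
\label{Sig}
\psi\dot\psi=\la^I\dot\la^I\;,\qquad
\Sigma^{IJ}=2\la^I\la^J+\Omega^{IJKL}\la^K\la^L\;.
\ee
Expanding $\gamma^{IKL}\eps=\Omega^{MIKL}\gamma^M\eps$ and taking a scalar
product gives the standard identity
\be
\label{cayley}
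\Omega^{IKLM}\Omega_{JPRM}=-\eps\gamma^{IKL}\gamma_{JPR}\,\eps
=6\,\delta^{[I}_J\delta^K_P\delta^{L]}_R
-9\,\Omega^{[IK}{}_{[JP}\delta^{L]}_{R]}\;.
\ee
Define
\be
T^{IJ}=\la^I\,\Omega^{JKLM}\la^K\la^L\la^M\;,\qquad T_\eps=T^{II}\;,
\ee
and contract \eqref{cayley} with $\la^K\la^L\la^P\la^R$. The first term drops
out because $\la^K\la^K=0$, and so do four of the nine terms in the second. Of
the remaining five, one gives $\delta^{IJ}T_\eps$, two give $-T^{IJ}$ and two
give $-T^{JI}$. The contraction thus equals
$2(T^{IJ}+T^{JI})-\delta^{IJ}T_\eps$. Adding the cross terms from \eqref{Sig},
\be
\label{SS}
\Sigma^{IK}\Sigma^{JK}=4(T^{IJ}+T^{JI})-\delta^{IJ}T_\eps\;.
\ee
As a check, the trace vanishes, as it must since $\mathbf 8_c$ carries no
invariant four-form.

Now consider
\be
\label{Lam}
\Lambda_H=H\la^I\dot X^I+\tfrac16\,\Omega^{IJKL}\del_IH\,\la^J\la^K\la^L\;.
\ee
Its variation is
\be
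Q\Lambda_H=H(\dot X^I\dot X^I-\la^I\dot\la^I)
+\tfrac12\del_IH\,\dot X^J\big(2\la^I\la^J+\Omega^{IJKL}\la^K\la^L\big)
+\tfrac16\del_I\del_JH\,T^{IJ}\;.
\ee
By \eqref{Sig} and \eqref{SS} this is, for any $H$ and any unit $\eps$,
\be
\label{key}
Q\Lambda_H=\cO_H+\tfrac1{48}\,\Delta H\;T_\eps\;.
\ee
The Lagrangian $\cO_H$ does not depend on $\eps$. If $\Delta H=0$, we conclude
that for every $\eps$
\be
\label{inv}
Q\,\cO_H=Q^2\Lambda_H=\del_-\Lambda_H\;.
\ee

The fermion bilinears in $\cO_H$ have a direct geometric meaning. Together with
the free kinetic term, $\frac12\cO_H$ contains
\be
\psi\big(\del_+-\tfrac12H\del_-+\tfrac14\del_IH\,\del_-X^J\gamma^{IJ}\big)\psi\;.
\ee
These are the terms of the Dirac operator of \eqref{pp}, pulled back to the
membrane, that involve only $\psi$ and survive as $\ell\to0$. The second comes
from the frame $e^-=dz^-+\frac12Hdz^+$, and the third from the spin connection
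$\omega_{+I}=\frac12\del_IH\,dz^+$.

\subsection{Null Supersymmetry for 3-Algebra Actions}

The transformations \eqref{Q} are linear and act trivially on colour indices.
They commute with $D_-$ because $Q\cA_-=0$. Together with the gauge invariance
of $t$, this implies
\be
\label{inter}
Q\langle F\rangle_t=\langle QF\rangle_t\;,\qquad
\del_-\langle F\rangle_t=\langle\del_-F\rangle_t
\ee
for every polynomial $F$ on which \eqref{pol} is defined. In the ABJM case both
$\cO_H$ and $\Lambda_H$ are neutral, since $H$ and $\eps$ are. Hence
\eqref{inv} gives
\be
Q\langle\cO_H\rangle_t=\del_-\langle\Lambda_H\rangle_t\;.
\ee
The coefficients in $H$ may depend freely on $\sigma^+$ and $y$, because no
integration by parts in these variables has been used. The action $S_0$ is
invariant under the same transformations, without use of the equations of
motion. The sum is therefore invariant for any finite $H$. This proves (A).

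The supersymmetry algebra is also unchanged. For two null parameters, the
closure relations (22) and (24) of \cite{bl6}, and their BLG counterparts,
involve only the equations of motion of $\chi$, $\cA_+$ and $\cA_y$. None of
these fields occurs in $\cO_H$. The algebra thus still closes on
$\sigma^-$-translations and gauge transformations.

The deformation can also be combined with the null-dependent mass $m(\sigma^+)$
of \cite{kk,hsk}. The mass adds to $\delta\Psi$ a term without world-volume
gamma matrices, which drops out of \eqref{Q}. So (A) remains true, with six
supersymmetries, when $S_0$ is that mass-deformed ABJM action.

\subsection{Null Supersymmetry for Yang-Mills Actions}

Consider the reduction of ten-dimensional super Yang-Mills theory to $p+1\geq2$
dimensions, with $\delta\cA_M\sim\bar\eps\,\Gamma_M\Psi$ and
$\delta\Psi\sim F_{MN}\Gamma^{MN}\eps$. Let $I$ label the eight directions
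transverse to $\sigma^\pm$, including those along the brane. For
$\Gamma^+\eps=0$ the argument of section 2.2 gives
\be
Q\cA_I=\eps\gamma^I\psi\;,\qquad Q\psi=F_{-I}\gamma^I\eps\;,\qquad Q\cA_-=0\;,
\ee
and hence $QF_{-I}=D_-(\eps\gamma^I\psi)$. This is \eqref{Q} with $\dot X^I$
replaced by $F_{-I}$. If $H$ depends only on those $\cA_I$ that are scalars,
then $\STr\cO_H$ and $\STr\Lambda_H$ are gauge invariant and \eqref{inter}
applies. For harmonic $H$ the deformed Yang-Mills action therefore has eight
exact supersymmetries. For $p=2$ it is the supersymmetric completion of
\eqref{d2}.

\section{Uniqueness of pp-Wave Actions}

We now turn to the converse. A null deformation $\cO$ is determined by its form
at $\cA_-=0$, where it is a Lagrangian for many mechanical multiplets. Since $Q$
preserves the number of fields, we may take $\cO$ to be homogeneous in the
fields. We begin with the standard description of one-dimensional sigma models
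\cite{gps,hull}, and then solve the resulting constraints.

\subsection{Constraints on the Couplings}

Let $V$ be the real vector space in which $X$ takes values, colour included.
For a fixed $\eps$, the field $\la$ also takes values in $V$. Modulo total
derivatives,
\be
\label{nf}
\cO=G(\dot X,\dot X)-h(\la,\dot\la)+C(\dot X;\la,\la)+R(\la,\la,\la,\la)\;,
\ee
where the coefficients are multilinear forms depending on $X$, and $G$ and $h$
are symmetric. This form is unique, because a non-zero total derivative of
weight two contains either $\ddot X$ or an antisymmetric $h$.

Suppose that $Q\cO=\del_-\Lambda$. Applying $Q$ gives
$\del_-(\cO-Q\Lambda)=0$, and hence $\cO=Q\Lambda$. Adding to $\Lambda$ a total
derivative or a term $Q\,b(\la,\la)$ changes $Q\Lambda$ only by a total
derivative. We can use this to bring $\Lambda$, which has weight $\frac32$, to
the form
\be
\Lambda=G(\la,\dot X)+\tfrac13c(\la,\la,\la)\;,
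\ee
with $c$ totally antisymmetric. Write $G'(u;v,w)$ for the derivative of
$G(v,w)$ in the direction $u$. Comparing $Q\Lambda$ with \eqref{nf} gives
\be
\label{C}
h=G\;,\qquad
C(u;v,w)=\tfrac12\big[G'(v;w,u)-G'(w;v,u)\big]+c(u,v,w)\;.
\ee
In particular, $G$ and $c$ determine $\cO$.

Complete $\eps$ to an orthonormal basis $\eps,\eps_r$ of the allowed
parameters. Then $\eps_r\gamma\psi=J_r\la$, where the $J_r$ are anticommuting
orthogonal complex structures acting on the index $I$. Replacing $\eps$ by
$\eps\cos\theta+\eps_r\sin\theta$ replaces $\la$ by $e^{\theta J_r}\la$. The
relations \eqref{C} must hold for every $\theta$, with the same $G$ and some
$c_\theta$. Differentiating at $\theta=0$ we find, for each $J=J_r$,
\begin{gather}
\label{herm}
G(Ju,v)+G(u,Jv)=0\;,\\
\label{D}
D_J(u,v,w)\equiv C(u;Jv,w)+C(u;v,Jw)\quad\text{is totally antisymmetric.}
\end{gather}

These conditions determine $c$ in terms of $G$. By linearity it suffices to show
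that $G=0$ implies $c=0$. In that case $D_J(u,v,w)+D_J(v,u,w)=0$ reads
$c(Ju,v,w)=c(u,Jv,w)$, so each $J_r$ can be moved between any two slots of $c$.
Then
\be
c(J_1J_2u,v,w)=c(u,J_1v,J_2w)=c(J_2J_1u,v,w)\;,
\ee
and $c=0$ because $J_1J_2=-J_2J_1$. Thus \emph{an invariant null deformation is
determined by its bosonic part}.

\subsection{The Symmetrised Trace and the Einstein Equation}

We first show that the colour structure of $G$ is symmetric. For this we need
only the five $J_r$ of the ABJM theory, which are also present in the BLG
theory. They act as $4\times4$ gamma matrices on the index $i$ of $Z^i$. They
therefore generate all complex $4\times4$ matrices, and their product is
$\pm i$.

Write the complexification of $V$ as $W\oplus\bar W$, where $W$ is
$\mathbb{C}^4$ tensored with the colour space. By \eqref{herm}, $G$ vanishes on
$W\times W$, and Schur's lemma gives
\be
G(\dot X,\dot X)=G^{a\bar b}\,\dot Z^i_a\dot{\bar Z}_{i\bar b}\;.
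\ee
In the BLG case the seven $J_r$ generate all real $8\times8$ matrices, and one
obtains the stronger statement $G(\dot X,\dot X)=G^{ab}\dot X^I_a\dot X^I_b$.

Define
\be
m(u,v,w)=\tfrac12\big[G'(u;v,w)-G'(v;u,w)\big]\;.
\ee
For $u,v\in W$, equations \eqref{C} and \eqref{herm} give
\be
D_J(u,v,w)=\tfrac12\big[G'(Jv;u,w)-G'(v;Ju,w)\big]+c(u,Jv,w)+c(u,v,Jw)\;.
\ee
Antisymmetry in $u$ and $v$ is then the statement
\be
\label{cm}
(c-m)(Ju,v,w)=(c-m)(u,Jv,w)\;.
\ee

The matrices $J_1J_2$ and $J_3$ commute. Let $\xi\in\mathbb{C}^4$ be a common
eigenvector, with $J_3\xi=\mu\xi$. Take $u=\xi\otimes e$ and $v=\xi\otimes e'$
with arbitrary colour vectors $e,e'$. Using \eqref{cm} twice,
\be
(c-m)(J_1J_2u,v,w)=-(c-m)(u,J_1J_2v,w)\;.
\ee
Since $u$ and $v$ have the same non-zero eigenvalue, $c(u,v,w)=m(u,v,w)$ for all
$w$. Now distinguish the two eigenspaces of $J_3$.
\begin{itemize}
\item If $J_3w=-\mu w$, then $D_{J_3}(u,v,w)=0$ by its definition. Total
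antisymmetry and \eqref{C} give
\be
0=D_{J_3}(w,u,v)=2\mu\,C(w;u,v)=2\mu\,(m+c)(u,v,w)\;,
\ee
and therefore $m(u,v,w)=0$.
\item If $J_3w=\mu w$, then $G(u,w)$ and $G(v,w)$ vanish identically by
\eqref{herm}, and again $m(u,v,w)=0$.
\end{itemize}
The eigenvectors $\xi$ span $\mathbb{C}^4$. Hence, together with the same
argument for $\bar W$,
\be
\label{sym}
\frac{\del G^{a\bar b}}{\del Z^i_c}=\frac{\del G^{c\bar b}}{\del Z^i_a}\;,\qquad
\frac{\del G^{a\bar b}}{\del\bar Z_{i\bar c}}
=\frac{\del G^{a\bar c}}{\del\bar Z_{i\bar b}}\;.
\ee

Consider the coefficient of $Z^{i_1}_{a_1}\cdots Z^{i_p}_{a_p}$ in
$G^{a_0\bar b}$. By \eqref{sym} it is symmetric under each exchange
$a_0\leftrightarrow a_q$ at fixed $i_1,\ldots,i_p$. These exchanges generate all
permutations of $a_0,\ldots,a_p$. The coefficient is therefore symmetric in the
colour indices, and then also in the $i_q$. The same holds for the barred
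indices. In the BLG case, \eqref{sym} says that $\del G^{ab}/\del X^I_c$ is
symmetric in $a,b,c$, and the same reasoning applies to the real fields. Thus
\be
\label{Gs}
G(\dot X,\dot X)=\sum_s\langle H_s\,\dot X^I\dot X^I\rangle_{t_s}\;,
\ee
where the $t_s$ are linearly independent invariant symmetric tensors and the
$H_s$ are polynomials.

It remains to show that the $H_s$ are harmonic. Restrict all fields to be
proportional to a fixed colour vector $e$, which is compatible with \eqref{Q}.
This gives an invariant Lagrangian $\cO_e$ for a single multiplet, with
$G=H_e\delta_{IJ}$ and $H_e=\sum_sP_s(e)H_s$.

For any $H$, the terms of $Q\Lambda_H$ that are at most quadratic in $\psi$ are
independent of $\eps$. The three-form in \eqref{Lam} therefore solves \eqref{D},
and by section 5.1 it is the only solution. So for every allowed $\eps$, modulo
total derivatives,
\be
\cO_e=Q\Lambda_{H_e}=\cO_{H_e}+\tfrac1{48}\,\Delta H_e\;T_\eps\;.
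\ee
Now $T_\eps$ is a non-zero four-form on $\mathbf 8_c$, invariant under the
$Spin(7)$ that fixes $\eps$. If it were the same for two orthogonal spinors, it
would be invariant under the $Spin(8)$ generated by their stabilisers, and no
such four-form exists. Hence $\Delta H_e=0$ for all $e$. The $P_s$ are linearly
independent, so $\Delta H_s=0$ for each $s$.

By (A), the difference $\cO-\sum_s\langle\cO_{H_s}\rangle_{t_s}$ is now
invariant. It has no bosonic part, so it is a total derivative. This proves the
first part of (B).

For the second part, evaluate \eqref{Gs} on $Z^i=z^ie$ with $e$ diagonal.
Agreement with $N$ copies of \eqref{single} requires, in each degree,
\be
\sum_sP_s(e)H_s=\tr(ee^\dagger)^{n/2}\,H\;.
\ee
Every complex matrix can be diagonalised by $U(N)\times U(N)$, so this holds for
all $e$. It follows that $H$ is harmonic and that the colour structure is
\eqref{P}. In particular, multi-trace terms are excluded. This completes the
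proof of (B).

\subsection{Uniqueness for Plane Waves}

Finally, consider the ABJM theory in a plane wave $A=A(\sigma^+)$. The single
membrane action \eqref{single} is covariant under dilatations and boosts if $A$
has dimension $-1$ and boost weight $-2$. The precise hypotheses of (C) are as
follows.
\begin{itemize}
\item The $A$-dependent corrections to the Lagrangian and to the six null
supersymmetries are gauge covariant polynomials in the fields, in $A$ and in
their derivatives, with no explicit dependence on the coordinates.
\item They are covariant under dilatations and boosts in the above sense.
\item Once field strengths have been eliminated as below, the action matches
\eqref{single}. That is, it has no $A$-dependent term quadratic in the matter
fields, and its bosonic part on diagonal matrices is as in (B).
\end{itemize}
Define the twist to be the dimension minus the boost weight:
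\be
\begin{array}{c|ccccc}
\text{twist}&0&\frac12&1&\frac32&2\\ \hline
&D_-,\;Q&X,\;\psi&D_y,\;F_{-y},\;A&\chi&D_+,\;F_{+-}
\end{array}
\ee

The Lagrangian has twist three, so $A$ can only multiply gauge invariant
operators of twist at most two. These contain zero, two or four matter fields.
Terms with a single field strength and no matter fields are total
$\del_-$-derivatives. The other terms do not contain $\cA_+$, and the only field
strength that they can contain is $F_{-y}$.

In $S_0$, the field $\cA_+$ is a Lagrange multiplier that equates $F_{-y}$ to a
bilinear in the null multiplet. A shift of $\cA_+$ therefore replaces every
$F_{-y}$ by this bilinear. The remaining terms with two matter fields are single
traces. They are fixed by their value for one brane, and so they vanish. Terms
with four matter fields already have twist two, so they are linear in $A$ and
contain only $X$, $\psi$ and $D_-$. They form a null deformation.

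Next consider the transformation rules. As $Q$ has twist zero and $A$ has twist
one, the rules for $X$, $\psi$, $\cA_-$ and $\cA_y$ admit no corrections. A
correction $Q_1\chi$ is linear in the null multiplet, and a correction
$Q_1\cA_+$ is bilinear in it.

At first order in $A$, the only term in the variation of the action that
contains $\chi$ is the one that pairs $D_-\chi$ with $Q_1\chi$. It must vanish
by itself, so $Q_1\chi=0$. The only term containing $\cA_y$ is then the one that
pairs $F_{-y}$ with $Q_1\cA_+$, so $Q_1\cA_+=0$ as well. The transformation
rules are thus undeformed and (B) applies. Up to a shift of $\cA_+$ the action
is \eqref{action}, with $A$ traceless. This proves (C).

\medskip

All of these statements concern the classical action. The operators $\cO_H$ are
irrelevant for $d>0$, and we have not addressed their ultraviolet completion.
We have also not treated waves supported by four-form flux, or the profiles on
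$\mathbb{C}^4/\mathbb{Z}_k$ that break the $U(1)$ and would require monopole
operators in the ABJM theory.

\end{document}
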